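\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{esint}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\mean}[1]{\langle{#1}\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

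\begin{document}

\title[Flat free boundaries for a superlinear system]
{A short proof of the analyticity of flat free boundaries for a superlinear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Silva, Jeon and Shahgholian proved that the free boundary of a flat vector-valued minimizer of
$$
\int\left(|\D\uu|^2+\frac2p|\uu|^p\right),\quad 0<p<1,
$$
is analytic. We give a short, self-contained proof of this theorem.

First, one application of the maximum principle reduces the system to a scalar equation with a quadratic error. Then, we improve the flatness without any Harnack inequality. Finally, we obtain analyticity from an a priori estimate for the linearized operator. No monotonicity formula is used, and the result extends to viscosity solutions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Background}

\subsection{Energy minimizers}

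Let $n\ge2$ and $m\ge1$. We call $\uu\in W^{1,2}(B_1;\R^m)$ a minimizer in the unit ball $B_1\subset\R^n$ if it minimizes
$$
E(\uu):=\int_{B_1}\left(|\D\uu|^2+\frac2p|\uu|^p\right)
$$
among maps with the same trace. The Euler--Lagrange system is
\begin{equation}\label{eq:system}
\Delta\uu=|\uu|^{p-2}\uu\quad\text{in }\Omega(\uu):=B_1\cap\{|\uu|>0\},
\end{equation}
and the free boundary is $\Gamma(\uu):=B_1\cap\p\Omega(\uu)$.

Nonnegative scalar minimizers are the subject of the work of Alt and Phillips \cite{AltPhi}. For systems with $1\le p<2$, the regular part of $\Gamma(\uu)$ is $C^{1,\al}$ by \cite{ASUW,FSW} and analytic by \cite{FotKoc}. The range $0<p<1$, where the right-hand side of \eqref{eq:system} is unbounded, was settled by De Silva, Jeon and Shahgholian \cite{DJS}. Our purpose is to give a simpler proof of their theorem.

\subsection{Notation}

We keep the notation of \cite{DJS}. The standard bases of $\R^n$ and $\R^m$ are $\{e_i\}$ and $\{f^i\}$, and we write $x=(x',x_n)$ and $\uu=(u^1,\uu')$. We set
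$$
B_r^+:=B_r\cap\{x_n>0\},\qquad B_r':=B_r\cap\{x_n=0\},\qquad H_r:=B_r^+\cup B_r'.
$$
From now on $0<p<1$, and
$$
\ka:=\frac2{2-p}\in(1,2),\qquad s:=2(\ka-1)\in(0,2),\qquad u_0(t):=[\ka(\ka-1)]^{\frac1{p-2}}(t^+)^\ka .
$$
Thus $u_0''=u_0^{p-1}$ and $(u_0')^2=\frac2pu_0^p$ for $t>0$. By $u_0^{-1}$ we mean the inverse of $u_0$ on $[0,\infty)$. The natural rescalings and the linearized operators are
$$
\uu_{z,r}(x):=r^{-\ka}\uu(z+rx),\qquad L_\ga:=x_n\Delta+\ga\,\p_n\quad(\ga>0).
$$
A constant is universal if it is determined by $n$, $m$ and $p$.

\subsection{Main results}

\begin{defn}[Flatness]\label{def:flat}
A map $\uu$ is $\bar\e$-flat in $B_1$ if there are unit vectors $e\in\R^n$ and $f\in\R^m$ with
$$
|\uu-u_0(\mean{x,e})f|\le\bar\e\quad\text{in }B_1,\qquad \uu\equiv0\quad\text{in }B_1\cap\{\mean{x,e}<-\bar\e\}.
$$
\end{defn}

\begin{thm}[\cite{DJS}]\label{thm:main}
There is a universal $\bar\e>0$ with the following property. If a minimizer $\uu$ is $\bar\e$-flat in $B_1$, then $\Gamma(\uu)\cap B_{1/2}$ is a real analytic hypersurface.
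\end{thm}

The proof in \cite{DJS} has two parts. The first gives $C^{1,\al}$ regularity by the linearization method of De Silva \cite{DeS}, in the vectorial form of \cite{DeSTor}. It rests on a Harnack type inequality, proved with separate barriers for $|\uu|$ and for the possibly sign-changing $u^1$, and on a linear estimate from \cite{DeSSav}. The second part uses a Weiss monotonicity formula and a classification of blow-ups to reach the setting of Fotouhi and Koch, and then invokes \cite[Sections 3--5]{FotKoc}. For higher regularity in scalar problems, see also \cite{ResRos,CarTor,Zah}.

We also linearize and then apply a hodograph transform. The proof becomes shorter for three reasons.

\begin{enumerate}[(1)]
\item \emph{The problem is essentially scalar from the start.} Flatness of order $\e$ at a single scale forces $u^1>0$ and $|\uu'|\le C\e u^1$ all the way to the free boundary (Lemma~\ref{lem:cone}). Hence $u^1$ solves the Alt--Phillips equation up to a factor $1+O(\e^2)$.
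\item \emph{No Harnack inequality is needed.} We use compactness only away from the free boundary. Comparison with polynomial solutions of the linearized problem then gives both the convergence up to the boundary and the regularity of the limit (Lemma~\ref{lem:linear}).
\item \emph{The same linear lemma leads to analyticity.} Interior estimates turn the decay of flatness directly into bounds for the hodograph transform, with no blow-up analysis. Lemma~\ref{lem:linear} yields a Schauder estimate, and this a priori estimate suffices: the linearized operator need not be shown to be onto (Lemma~\ref{lem:implicit}).
\end{enumerate}

Many of the tools are borrowed. Working with one positive component and the ratios of the others to it is familiar from vectorial Bernoulli problems \cite{CSY,KriLin}. The auxiliary function in Lemma~\ref{lem:cone} is modeled on Caffarelli's proof of directional monotonicity in the obstacle problem \cite{Caf98}; see \cite{WuYu} for the Alt--Phillips equation. The substitution $w=u_0^{-1}(u)$ is from \cite{AltPhi,DeSSav}. The two linearized operators, the use of positive one-dimensional solutions as barriers, and the proof that minimizers are $C^1$ are as in \cite{DJS}. Relaxed limits are due to Barles and Perthame \cite{BarPer}. Schauder estimates for $L_\ga$ go back to \cite{GouShi} (see also \cite{FotKoc,Zah}), and we derive the one we need by the iteration of \cite{Caf89}. The hodograph transform is that of \cite{KinNir}. Deducing analyticity from the dependence on a translation parameter is Angenent's device \cite{Ang}, applied to free boundaries in \cite{KRS,FotKoc}.

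None of the theorems in these papers is assumed. We take for granted only textbook facts, chiefly interior elliptic estimates, Campanato's criterion and the analytic implicit function theorem in finite dimensions.

\subsection{Viscosity solutions}

The proof needs only a very weak free boundary condition.

\begin{defn}\label{def:sol}
A map $\uu\in C(B_1;\R^m)$ is a \emph{solution} if it is smooth in $\Omega(\uu)$, satisfies \eqref{eq:system}, and has the following property. There is no choice of a point $x_0\in\Gamma(\uu)$, a unit vector $f\in\R^m$ and a smooth function $\vp$ such that
\begin{equation}\label{eq:FB}
\vp(x_0)=0,\qquad\D\vp(x_0)\ne0,\qquad\mean{\uu,f}\ge\vp^+\ \text{ near }x_0 .
\end{equation}
\end{defn}

This class is preserved by the rescalings $\uu_{z,r}$ and by orthogonal transformations of $\R^n$ and $\R^m$. The viscosity solutions of \cite{DJS} are the continuous solutions of \eqref{eq:system} for which no $\mean{\uu,f}$ is touched from below at a point $x_0\in\Gamma(\uu)$ by a function $\phi\in C^1$ such that $\D\phi(x_0)\neq0$ and, in $\{\phi\ne0\}$, $\phi\in C^2$ and $\Delta\phi>\phi^{p-1}\chi_{\{\phi>0\}}$.

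\begin{thm}\label{thm:sol}
Theorem~\ref{thm:main} holds for all solutions in the sense of Definition~\ref{def:sol}.
\end{thm}

\begin{prop}\label{prop:min}
Minimizers and viscosity solutions are solutions in the sense of Definition~\ref{def:sol}.
\end{prop}

These two statements imply Theorem~\ref{thm:main}. They also show that flat viscosity solutions have analytic free boundaries, where \cite{DJS} states $C^{1,\al}$ regularity.

\subsection{Structure of the paper}

Section~\ref{sec:scalar} contains the proof of Proposition~\ref{prop:min} and the reduction to a scalar problem. Section~\ref{sec:linear} deals with the operator $L_\ga$. We improve the flatness in Section~\ref{sec:flat} and prove Theorem~\ref{thm:sol} in Section~\ref{sec:analy}.

\section{Reduction to a scalar problem}\label{sec:scalar}

In this section we show that a flat solution is governed by one of its components. We first check that Definition~\ref{def:sol} covers the cases of interest.

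\begin{proof}[Proof of Proposition~\ref{prop:min}]
Let $\uu$ be a minimizer and let $\h$ be its harmonic replacement in $B_r(x_0)\subset B_1$. By minimality, the subadditivity of $t^p$, and the H\"older and Poincar\'e inequalities,
$$
I:=\fint_{B_r(x_0)}|\D(\uu-\h)|^2\le\frac2p\fint_{B_r(x_0)}|\uu-\h|^p\le C(r^2I)^{p/2}.
$$
Thus $I\le Cr^s$. Let $\omega(r)$ be the squared $L^2(B_r(x_0))$ distance of $\D\uu$ from its mean. Since $\D\h$ is harmonic,
$$
\omega(\rho)\le C(\rho/r)^{n+2}\omega(r)+Cr^{n+s},\qquad0<\rho<r .
$$
As $0<s<2$, these inequalities imply $\D\uu\in C^{0,s/2}_{\loc}$ by Campanato's criterion \cite[Lemma 3.4 and Theorem 3.1]{HanLin}. In particular $\Omega(\uu)$ is open, and there $\uu$ is a smooth solution of \eqref{eq:system}. If \eqref{eq:FB} held, the $C^1$ functions $\mean{\uu,f}$ and $\mean{\uu,f}-\vp$ would both have a local minimum at $x_0$, which contradicts $\D\vp(x_0)\ne0$.

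Now let $\uu$ be a viscosity solution. It is smooth in $\Omega(\uu)$ by interior regularity. If \eqref{eq:FB} holds, set $\phi:=\frac12\vp+|\vp|^{1+p/2}$. Near $x_0$ this function has the sign of $\vp$ and lies below $\vp^+$, and where $\vp\neq0$ it satisfies $\Delta\phi\ge c|\vp|^{p/2-1}>\phi^{p-1}\chi_{\{\phi>0\}}$. This is not allowed.
\end{proof}

The following form of flatness is convenient for iteration.

\begin{defn}
A solution $\uu$ is \emph{$\e$-trapped} in the unit directions $(e,f)$ if
$$
u_0(\mean{x,e}-\e)\le|\uu|\le u_0(\mean{x,e}+\e)\quad\text{and}\quad\big|\uu-|\uu|f\big|\le\e\quad\text{in }B_1 .
$$
\end{defn}

We record three elementary facts.
\begin{enumerate}
\item[(T1)] An $\bar\e$-flat solution is $(2\bar\e+u_0^{-1}(\bar\e))$-trapped, because $u_0(a)+u_0(b)\le u_0(a+b)$ for $a,b\ge0$.
\item[(T2)] If $\uu$ is $\e$-trapped, $z\in\Gamma(\uu)$ and $B_\rho(z)\subset B_1$, then $|\mean{z,e}|\le\e$. Hence $\uu_{z,\rho}$ is $2\e\rho^{-2}$-trapped in the same directions.
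\item[(T3)] If $\uu$ is $\e$-trapped, $B_\de(x)\subset B_1\cap\{\mean{\cdot,e}>0\}$ and $\e\le\de/4$, then $\uu-u_0(\mean{\cdot,e})f$ and its derivatives up to order three are bounded by $C_\de\e$ at $x$. Indeed, in $B_{\de/2}(x)$ the two maps solve \eqref{eq:system}, stay away from $0$ and differ by at most $C\e$, so interior estimates apply to their difference.
\end{enumerate}

\begin{lem}\label{lem:cone}
Let $\uu$ be $\e$-trapped in the directions $(e_n,f^1)$, with $\e$ below a small universal constant. Then, with $C$ universal,
$$
u^1>0\quad\text{and}\quad|\uu'|\le C\e u^1\qquad\text{in }\Omega(\uu)\cap B_{3/4}.
$$
\end{lem}

\begin{proof}
Let $V:=|\uu|^{p-2}$. In $\Omega(\uu)$ we have $\Delta\uu=V\uu$, hence $\Delta|\uu|\ge|\uu|^{p-1}$. Since $t^{2-p}$ is convex,
$$
(\Delta-V)|\uu|^{2-p}\ge(2-p)-1=1-p .
$$
Fix $x_0\in\Omega(\uu)\cap B_{3/4}$. For any $\xi\in\R^m$, the function
$$
g:=|\uu|^{2-p}-\mean{\uu,\xi}-\frac{1-p}{2n}|x-x_0|^2
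$$
satisfies $\Delta g\ge Vg$ in $\Omega(\uu)$ and $g\le0$ elsewhere. So it has no positive local maximum.

Let $c:=\frac{1-p}{64n}$ and $A:=u_0(2)^{1-p}$, and take $\xi=(A,-c\tau/\e)$ with $\tau\in\R^{m-1}$, $|\tau|\le1$. If $A\e\le c$, then
$$
|\uu|^{2-p}-\mean{\uu,\xi}\le A(|\uu|-u^1)+\frac c\e|\uu'|\le2c\quad\text{in }B_1 .
$$
Hence $g\le0$ on $\p B_{1/4}(x_0)$, and therefore $g(x_0)\le0$. As $\tau$ is arbitrary, $|\uu|^{2-p}+\frac c\e|\uu'|\le Au^1$ at $x_0$.
\end{proof}

For $\uu$ as in Lemma~\ref{lem:cone}, we can define
$$
w:=u_0^{-1}(u^1)\quad\text{in }B_{3/4},\qquad\theta:=\uu'/u^1\quad\text{in }\Omega(\uu)\cap B_{3/4}=\{w>0\}.
$$
(If $m=1$, then $\theta$ is absent.) The lemma gives
\begin{equation}\label{eq:small}
|\theta|\le C\e,\qquad|w-u_0^{-1}(|\uu|)|\le C\e^2 .
\end{equation}
Set $G(\theta):=(1+|\theta|^2)^{\frac{p-2}2}$, so that $1-C\e^2\le G(\theta)\le1$. The system \eqref{eq:system} becomes $\Delta u^1=G(\theta)(u^1)^{p-1}$ and $u^1\Delta\theta+2\D u^1\cdot\D\theta=0$, that is,
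\begin{equation}\label{eq:w-theta}
w\Delta w+\frac s2\big(|\D w|^2-G(\theta)\big)=0,\qquad w\Delta\theta+2\ka\,\D w\cdot\D\theta=0\qquad\text{in }\{w>0\}.
\end{equation}
The first equation persists on the free boundary in the following sense.

\begin{lem}\label{lem:visc}
Let $\uu$ be as in Lemma~\ref{lem:cone}, let $x_0\in B_{3/4}$, and let $\vp$ be smooth with $\vp(x_0)=w(x_0)$. Write $Q(\vp):=\vp\Delta\vp+\frac s2(|\D\vp|^2-1)$.
\begin{enumerate}[\rm(i)]
\item If $x_0\in\overline{\Omega(\uu)}$ and $w\le\vp$ on $\overline{\Omega(\uu)}$ near $x_0$, then $Q(\vp)(x_0)\ge-C\e^2$.
\item If $w\ge\vp$ near $x_0$, then $Q(\vp)(x_0)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w(x_0)>0$, this follows from \eqref{eq:w-theta}. Let $w(x_0)=0$. We must show that $|\D\vp(x_0)|^2$ is at least $1-C\e^2$ in case (i) and at most $1$ in case (ii). In case (ii) we may thus assume $\D\vp(x_0)\ne0$. Adding $\pm|x-x_0|^2$ to $\vp$, we make the contact strict in a small closed ball $K$ centered at $x_0$, on which $u:=u^1\le1$.

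For small $\mu>0$, let $\Psi_\mu$ be the solution of $\Psi''=\Psi^{p-1}$ on $(0,\infty)$ whose initial data $(\Psi(0),\Psi'(0))$ are $(\mu,0)$ in case (i) and $(0,\mu)$ in case (ii). Its inverse is, respectively,
$$
\Psi_\mu^{-1}(a)=\int_0^{a-\mu}\Big(\tfrac2p(t+\mu)^p-\tfrac2p\mu^p\Big)^{-1/2}dt,\qquad
\Psi_\mu^{-1}(a)=\int_0^a\Big(\tfrac2pt^p+\mu^2\Big)^{-1/2}dt .
$$
For $a\le1$ both integrands are at most $t^{-1/2}$. By dominated convergence, $\Psi_\mu^{-1}-u_0^{-1}\to0$ uniformly on $[\Psi_\mu(0),1]$ as $\mu\to0$.

In case (i), let $t_\mu$ be the maximum of $\Psi_\mu^{-1}(u)-\vp$ on $K\cap\{u\ge\mu\}$, attained at $x_\mu$. These sets exhaust $K\cap\Omega(\uu)$, so $x_\mu\to x_0$. The even extension of $\Psi_\mu$ is smooth and at least $\mu$. Hence $\Psi_\mu(\vp+t_\mu)$ touches $u$ from above at $x_\mu\in\Omega(\uu)$.

In case (ii), let $t_\mu$ be the minimum of $\Psi_\mu^{-1}(u)-\vp$ on $K$, attained at $x_\mu$. Again $x_\mu\to x_0$, and
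$$
u\ge\Psi_\mu\big((\vp+t_\mu)^+\big)\ge\mu(\vp+t_\mu)^+\quad\text{in }K.
$$
If $u(x_\mu)=0$, then $\vp(x_\mu)+t_\mu=0$ and $x_\mu\in\Gamma(\uu)$, which is the excluded situation \eqref{eq:FB}. Hence $\Psi_\mu(\vp+t_\mu)$ touches $u$ from below at $x_\mu\in\Omega(\uu)$.

In both cases $u(x_\mu)^{p-1}\to\infty$, while $\Psi_\mu'$ is bounded where $\Psi_\mu\le1$. Thus, at $x_\mu$,
$$
\Delta\big(\Psi_\mu(\vp+t_\mu)\big)=u^{p-1}\big(|\D\vp|^2+o(1)\big),\qquad\Delta u=u^{p-1}G(\theta).
$$
We compare the two Laplacians and let $\mu\to0$.
\end{proof}

\section{The linearized problem}\label{sec:linear}

Here we prove the two estimates for $L_\ga$ that are used later. In this section constants depend only on $n$, $\ga>0$ and an exponent $\al\in(0,1)$.

Let $X_R^\al$ be the Banach space of all $v\in C^{1,\al}(\overline{B_R^+})\cap C^2(B_R^+)$ such that $x_nD^2v$ is in $C^\al(\overline{B_R^+})$ and vanishes on $B_R'$. Its norm is $\|v\|_{C^{1,\al}}+\|x_nD^2v\|_{C^\al}$. For $R\le1$, we have $\|v\|_{X_R^\al}\le CM$ as soon as
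\begin{equation}\label{eq:whitney}
|v(x)|+|\D v(x)|+x_n^{1-\al}|D^2v(x)|+x_n[D^2v]_{C^\al(B_{x_n/4}(x))}\le M\quad\text{for all }x\in B_{4R}^+ .
\end{equation}
Indeed, let $x,y\in B_R^+$ with $x_n\ge y_n$, and let $t:=|x-y|$. For $\D v$, integrate $D^2v$ along the polygonal path through $x$, $x+te_n$, $y+te_n$, $y$. For $x_nD^2v$, use the last two terms of \eqref{eq:whitney} if $t<x_n/4$, and the bound $|x_nD^2v|\le Mx_n^\al$ otherwise.

We consider operators
$$
P=x_na^{ij}\p_{ij}+b^i\p_i,\qquad(a^{ij})>0,\quad b^n>0,
$$
whose coefficients, like the right-hand side $g$ below, are continuous in $H_r$. A bounded upper semicontinuous function $v$ is a \emph{subsolution} of $Pv=g$ in $H_r$ if $P\vp(x_0)\ge g(x_0)$ whenever $\vp$ is smooth and $v-\vp$ has a local maximum at $x_0$ relative to $H_r$. Points $x_0\in B_r'$ are included, and it suffices to test strict maxima. Supersolutions are defined symmetrically. A bounded classical solution in $B_r^+$ is said to \emph{solve $Pv=g$ in $H_r$} if its upper and lower semicontinuous envelopes on $H_r$ are a subsolution and a supersolution, respectively.

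\begin{lem}\label{lem:bdry}
A bounded classical solution of $Pv=g$ in $B_r^+$ solves $Pv=g$ in $H_r$ if either {\rm(a)} $v\in X_r^\al$, or {\rm(b)} $b^n\ge a^{nn}$.
\end{lem}

\begin{proof}
By symmetry, we need only consider the upper envelope $v^*$ and a strict local maximum $x_0\in B_r'$ of $v^*-\vp$. In case (a), $\D\vp=\D v+te_n$ at $x_0$ with $t\ge0$, so $P\vp=g+tb^n\ge g$ there. In case (b), as $\mu\downarrow0$, the function $v-\vp+\mu\log x_n$ has local maxima $x_\mu\in B_r^+$ tending to $x_0$. At these points $P\vp\ge g+\mu(b^n-a^{nn})/x_n\ge g$.
\end{proof}

Let $v_k$ be upper semicontinuous functions, uniformly bounded above, on relatively closed subsets $A_k$ of a ball. Their \emph{upper relaxed limit} is the upper semicontinuous function
$$
\overline v(x):=\limsup_{k\to\infty,\ A_k\ni y\to x}v_k(y),
$$
with value $-\infty$ at points that are not approached. Two standard properties follow by taking maximum points on compact sets; see \cite[Section 6]{CIL}. Here $\vp$ is continuous.
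\begin{enumerate}
\item[(R1)] If $\overline v-\vp$ has a finite strict local maximum at $x_0$, then along a subsequence $v_k-\vp$ has local maxima on $A_k$ at points $x_k\to x_0$, and $v_k(x_k)\to\overline v(x_0)$.
\item[(R2)] If $\overline v\le\vp$ on a compact set $K$, then $v_k\le\vp+o(1)$ uniformly on $K\cap A_k$.
\end{enumerate}
The lower relaxed limit $\underline v$ has the symmetric definition and properties. The next lemma takes the place of the Harnack inequality.

\begin{lem}\label{lem:linear}
Let $\overline v$ be a subsolution and $\underline v$ a supersolution of $L_\ga v=0$ in $H_{3/4}$. Suppose that $-1\le\underline v\le\overline v\le1$, and that $\underline v=\overline v$ in $B_{3/4}^+$. Then there is an affine function $\ell$, independent of $x_n$ and with coefficients bounded by $C_0$, such that
$$
\ell-C_0|x|^2\le\underline v\le\overline v\le\ell+C_0|x|^2\quad\text{in }H_{1/8}.
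$$
\end{lem}

\begin{proof}
If $v$ is a subsolution, $\vp$ is smooth and $L_\ga\vp\le0$, then $v-\vp+\si x_n$ has no local maximum for any $\si>0$, because $L_\ga x_n=\ga>0$. Thus the maximum principle holds in half-balls, with data on the spherical part of the boundary only.

\medskip\noindent\emph{Step 1 (Polynomial solutions).} All polynomials in this proof are even in $x_n$. The operator $\Lambda:=x_n^{-1}L_\ga$ acts on them and lowers the degree by at least two. Let $\zeta:=\frac14-|x|^2$. The linear map $q\mapsto\Lambda(\zeta q)$ sends the space of polynomials of degree at most $d$ into itself. It is injective by the maximum principle, hence onto. So we can add a multiple of $\zeta$ to any polynomial to obtain a polynomial $q$ with $\Lambda q=0$ and the same values on $\p B_{1/2}$.

Suppose that $\Lambda q=0$ and $|q|\le2$ on $\p B_{1/2}$. We use Bernstein's method. For $i<n$,
$$
\Lambda\big(\zeta^2(\p_iq)^2\big)=2\zeta^2|\D\p_iq|^2+8\zeta\,\p_iq\,\D\zeta\cdot\D\p_iq+(\p_iq)^2\Lambda(\zeta^2)\ge-C(\p_iq)^2,
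$$
while $\Lambda(q^2)=2|\D q|^2$. The maximum principle for $\zeta^2(\p_iq)^2+Cq^2$ gives $|\p_iq|\le C$ in $B_{1/4}$. The same argument for $\p_iq$ gives $|D^2_{x'}q|\le C$ in $B_{1/8}$. Integrating $\p_n(x_n^\ga\p_nq)=-x_n^\ga\Delta_{x'}q$, we find $|\p_nq|\le Cx_n$ in $H_{1/8}$. Therefore
\begin{equation}\label{eq:taylor}
|q(0)|+|\D q(0)|\le C,\qquad|q-q(0)-\D_{x'}q(0)\cdot x'|\le C|x|^2\quad\text{in }H_{1/8}.
\end{equation}

\medskip\noindent\emph{Step 2 (Comparison).} The function $\underline v=\overline v$ is continuous on $S:=\p B_{1/2}\cap\{x_n>0\}$. By Step 1 and the Weierstrass theorem, there are polynomials $q_j$ with $\Lambda q_j=0$ and $|q_j|\le2$ on $\p B_{1/2}$ that converge to it locally uniformly on $S$. To control the equator $\Sigma:=\p B_{1/2}\cap\{x_n=0\}$, we use
$$
Z(x):=\int_\Sigma|x-z|^{2-n-\ga}\,d\mathcal H^{n-2}(z).
$$
On functions of $\rho=|x-z|$, the operator $\Lambda$ acts as $\p_{\rho\rho}+(n-1+\ga)\rho^{-1}\p_\rho$. Hence $L_\ga Z=0$ away from $\Sigma$. Moreover $Z\ge c>0$ in $\overline{B_{1/2}}$, and $Z\to\infty$ at $\Sigma$ by Fatou's lemma. So, given $\si>0$, for all large $j$ the inequalities
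$$
q_j-\si Z\le\underline v\le\overline v\le q_j+\si Z
$$
hold near $\Sigma$ and on $S$. By the maximum principle they hold in $H_{1/2}$. We insert \eqref{eq:taylor}, let $j\to\infty$ along a subsequence for which $q_j(0)$ and $\D q_j(0)$ converge, and then let $\si\to0$.
\end{proof}

\begin{prop}[Schauder estimate]\label{prop:schauder}
There are $\de,C>0$ such that the following holds. Suppose that the coefficients $a^{ij},b^i$ of $P$ are within $\de$ of those of $L_\ga$ in $C^\al(B_1^+)$, that $g\in C^\al(B_1^+)$, and that $v$ solves $Pv=g$ in $H_1$. Then $v\in X_{1/16}^\al$ and
$$
\|v\|_{X_{1/16}^\al}\le C\big(\|v\|_{L^\infty(B_1^+)}+\|g\|_{C^\al(B_1^+)}\big).
$$
\end{prop}

\begin{proof}
We normalize so that $|v|\le1$ and $\|g\|_{C^\al}\le\de$. Fix $r<1/8$ with $2C_0r^2\le r^{1+\al}$.

\medskip\noindent\emph{Step 1.} We claim that if $\de\le\de_0$, with $\de_0$ small, then there is an affine function $\ell$ with
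$$
|\D\ell|\le C,\qquad P\ell(0)=g(0),\qquad|v-\ell|\le r^{1+\al}\quad\text{in }B_r^+ .
$$
Otherwise, take counterexamples $(v_k,P_k,g_k)$ with $\de_k\to0$. By interior estimates we may assume that $v_k$ converges locally uniformly in $B_1^+$. By (R1), the relaxed limits of the envelopes of $v_k$ satisfy the hypotheses of Lemma~\ref{lem:linear}. By (R2), the function $\ell$ of that lemma satisfies $|v_k-\ell|\le C_0r^2+o(1)$ in $B_r^+$. Since $P_k\ell(0)-g_k(0)\to0$, adding $o(1)x_n$ to $\ell$ gives a contradiction.

\medskip\noindent\emph{Step 2.} The function $r^{-1-\al}(v-\ell)(rx)$ is bounded by $1$. It solves in $H_1$ the equation with coefficients $a^{ij}(rx)$, $b^i(rx)$ and right-hand side $\tilde g(x):=r^{-\al}(g-b^i\p_i\ell)(rx)$. Here
$$
\tilde g(0)=0,\qquad[\tilde g]_{C^\al}\le[g]_{C^\al}+C[b]_{C^\al}.
$$
Each rescaling gains a factor $r^\al$ in $[b]_{C^\al}$, so under iteration the right-hand sides stay bounded by $C\de$ in $C^\al$. If $C\de\le\de_0$, Step 1 can therefore be repeated indefinitely. The same applies to $v(z+x/2)$ for $z\in B_{1/2}'$. Summing the affine functions, we obtain for each such $z$ and each $\rho\le1/2$ an affine $\ell$ with
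$$
|\D\ell|\le C,\qquad P\ell(z)=g(z),\qquad|v-\ell|\le C\rho^{1+\al}\quad\text{in }z+B_\rho^+ .
$$
Given $x\in B_{1/4}^+$, take $z=(x',0)$ and $\rho=2x_n$. The function $P(v-\ell)=g-b^i\p_i\ell$ is bounded in $C^\al$ and vanishes at $z$. The interior Schauder estimate for $v-\ell$ in $B_{x_n/2}(x)$ now gives \eqref{eq:whitney} with $M=C$ and $R=1/16$.
\end{proof}

If $R\le1/16$ and $v\in X_R^\al$ vanishes outside $B_{R/2}$, we may extend $v$ by zero and use Lemma~\ref{lem:bdry}(a). Comparison with multiples of $1-x_n$ gives $|v|\le\ga^{-1}\|L_\ga v\|_{L^\infty}$. Hence, for such $v$,
\begin{equation}\label{eq:apriori}
\|v\|_{X_R^\al}\le C\|L_\ga v\|_{C^\al(B_R^+)}.
\end{equation}

\section{Improvement of Flatness}\label{sec:flat}

We now combine the scalar reduction with Lemma~\ref{lem:linear}.

\begin{lem}[Improvement of Flatness]\label{lem:improve}
There are universal constants $r\in(0,1/8)$, $\e_0>0$ and $C$ such that the following holds. If $\uu$ is $\e$-trapped in the directions $(e,f)$, with $\e\le\e_0$ and $0\in\Gamma(\uu)$, then $\uu_{0,r}$ is $\frac\e2$-trapped in directions $(\tilde e,\tilde f)$ with $|\tilde e-e|+|\tilde f-f|\le C\e$.
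\end{lem}

\begin{proof}
Let $\uu_k$ be $\e_k$-trapped in the directions $(e_n,f^1)$, with $\e_k\to0$ and $0\in\Gamma(\uu_k)$. It suffices to prove the conclusion along a subsequence, with $r$ and $C$ universal. With $w_k,\theta_k$ as in Section~\ref{sec:scalar}, set
$$
v_k:=\frac{w_k-x_n}{\e_k},\qquad\vartheta_k:=\frac{\theta_k}{\e_k},\qquad A_k:=\overline{\Omega(\uu_k)}\cap B_{3/4}.
$$

\medskip\noindent\emph{Step 1 (Compactness).} By \eqref{eq:small}, for large $k$ we have $v_k\ge-2$ in $B_{3/4}$, $v_k\le2$ on $A_k$, and $|\vartheta_k|\le C$. By (T3), we may assume that $v_k$ and $\vartheta_k$ converge in $C^2_{\loc}(B_{3/4}^+)$. Let $\overline v$ be the upper relaxed limit of $v_k$ on $A_k$, and let $\underline v$ be the lower relaxed limit of $v_k$ on the whole of $B_{3/4}$. Then $-2\le\underline v\le\overline v\le2$ in $H_{3/4}$ and $\underline v=\overline v$ in $B_{3/4}^+$. In $\{x_n<0\}$ we have $\overline v=-\infty$ and $\underline v=+\infty$.

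\medskip\noindent\emph{Step 2 (Linearized problem).} Suppose that $\overline v-\vp$ has a strict local maximum at $x_0\in H_{3/4}$. By (R1), along a subsequence there are bounded constants $t_k$ such that $\vp_k:=x_n+\e_k(\vp+t_k)$ touches $w_k$ from above on $A_k$ at points tending to $x_0$. Since
$$
Q(\vp_k)=\e_kL_s\vp+O(\e_k^2),
$$
Lemma~\ref{lem:visc}(i) gives $L_s\vp(x_0)\ge0$. Thus $\overline v$ is a subsolution of $L_sv=0$ in $H_{3/4}$. In the same way, Lemma~\ref{lem:visc}(ii) shows that $\underline v$ is a supersolution.

\medskip\noindent\emph{Step 3 (The direction $\tilde e$).} We apply Lemma~\ref{lem:linear}. Since $v_k(0)=0$, we have $\underline v(0)\le0\le\overline v(0)$, so the resulting affine function $\ell$ vanishes at $0$. By (R2),
$$
v_k\ge\ell-Cr^2-o(1)\quad\text{in }B_r,\qquad v_k\le\ell+Cr^2+o(1)\quad\text{in }B_r\cap A_k .
$$
Let $\tilde e$ be the unit vector in the direction of $e_n+\e_k\D\ell$. Then $\mean{x,\tilde e}=x_n+\e_k\ell+O(\e_k^2)$. If $Cr\le1/4$ and $k$ is large, \eqref{eq:small} yields
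$$
u_0\big(\mean{x,\tilde e}-\tfrac12\e_kr\big)\le|\uu_k|\le u_0\big(\mean{x,\tilde e}+\tfrac12\e_kr\big)\quad\text{in }B_r .
$$

\medskip\noindent\emph{Step 4 (The direction $\tilde f$).} By \eqref{eq:w-theta}, the limit $\vartheta$ of $\vartheta_k$ is a bounded solution of $L_{2\ka}\vartheta=0$ in $B_{3/4}^+$. As $2\ka>1$, Lemmas~\ref{lem:bdry}(b) and~\ref{lem:linear} apply to its components. They give $\tau\in\R^{m-1}$ with $|\tau|\le C$ and $|\vartheta-\tau|\le Cr$ in $B_r^+$. Let $\tilde f$ be the unit vector in the direction of $(1,\e_k\tau)$. Since $\uu_k$ has the direction of $(1,\e_k\vartheta_k)$,
$$
\big|\uu_k-|\uu_k|\tilde f\big|\le\e_k|\uu_k|\,|\vartheta_k-\tau|\le\e_k\big(Cr^{\ka+1}+o(1)\big)\quad\text{in }B_r\cap\Omega(\uu_k).
$$
For the last inequality, locally uniform convergence of $\vartheta_k$ is enough, because $\vartheta_k$ is bounded and $|\uu_k|\le u_0(x_n+\e_k)$ is small near $\{x_n=0\}$. If $Cr\le1/4$ and $k$ is large, the right-hand side is at most $\frac12\e_kr^\ka$.
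\end{proof}

Define the universal exponent $\beta\in(0,1)$ by $r^\beta=1/2$.

\begin{cor}\label{cor:w}
Let $\uu$ be $\e$-trapped in the directions $(e_n,f^1)$, with $\e$ below a small universal constant and $0\in\Gamma(\uu)$. Then
$$
|\D w-e_n|+w^{1-\beta}|D^2w|+w^{2-\beta}|D^3w|\le C\e\quad\text{in }\Omega(\uu)\cap B_{1/4}.
$$
\end{cor}

\begin{proof}
Let $x\in\Omega(\uu)\cap B_{1/4}$, let $d:=\dist(x,\Gamma(\uu))<1/4$, and let $z\in\Gamma(\uu)\cap B_{1/2}$ be a nearest point. We iterate Lemma~\ref{lem:improve} starting from $\uu_{z,1/2}$, using (T2) at the first and last steps. This shows that $\uu_{z,2d}$ is $C\e d^\beta$-trapped in directions $(e,f)$ within $C\e$ of $(e_n,f^1)$.

The point $\bar x:=(x-z)/2d$ has norm $1/2$, and $\uu_{z,2d}$ does not vanish in $B_{1/2}(\bar x)$. Hence $\mean{\bar x,e}\ge1/2-C\e\ge1/4$. By (T3), the function $u_0^{-1}(u^1_{z,2d})=(2d)^{-1}w(z+2d\,\cdot)$ differs from the linear function $\mean{f,f^1}^{1/\ka}\mean{\cdot,e}$ by at most $C\e d^\beta$ at $\bar x$, together with three derivatives. In particular $w(x)$ is comparable to $d$, and scaling back gives the result.
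\end{proof}

\section{\texorpdfstring{Analyticity of the free boundary \\ (Proof of Theorem \ref{thm:sol})}{Analyticity of the free boundary}}\label{sec:analy}

We begin with a form of Cauchy's method of majorants that requires no surjectivity. A map between Banach spaces is analytic if it is locally the sum of a power series of bounded multilinear maps that converges in norm.

\begin{lem}\label{lem:implicit}
Let $\cX,\cY$ be Banach spaces and let $F:\R^d\times\cX\to\cY$ be defined and analytic near the origin. Suppose that $L:=D_VF(0,0)$ satisfies $\|V\|\le M\|LV\|$ for all $V\in\cX$. Let $\xi\mapsto V(\xi)$ be continuous at $0$, with $V(0)=0$ and $F(\xi,V(\xi))=0$ for all small $\xi\in\R^d$. Then $V(\xi)$ is analytic near $0$.
\end{lem}

\begin{proof}
Write the equation as $LV=N(\xi,V)$. Then $N(0,0)=0$ and $D_VN(0,0)=0$, so near the origin
\begin{equation}\label{eq:N}
\|N(\xi,V)-N(\xi,W)\|\le C\big(|\xi|+\|V\|+\|W\|\big)\|V-W\|.
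\end{equation}
It follows that small solutions are unique for small $\xi$, and that $V(\xi)=O(|\xi|)$.

Suppose that $V(\xi)=p_k(\xi)+O(|\xi|^{k+1})$ for a polynomial $p_k$ of degree at most $k$, as is the case for $p_0=0$. Let $q$ be the Taylor polynomial of order $k+1$ of $N(\xi,p_k(\xi))$. By \eqref{eq:N}, $LV(\xi)=q(\xi)+O(|\xi|^{k+2})$. The range $L\cX$ is closed, and the projection of $q$ to $\cY/L\cX$ is $O(|\xi|^{k+2})$, hence zero. So the induction continues with $p_{k+1}:=L^{-1}q$.

The $p_k$ are thus the partial sums of a formal power series $\sum_{|J|\ge1}V_J\xi^J$ that solves $LV=N(\xi,V)$. Expand $N(\xi,V)=\sum\xi^JN_{J,j}(V,\dots,V)$, with $N_{J,j}$ $j$-linear and $N_{0,0}=0$, $N_{0,1}=0$. By the implicit function theorem, the scalar equation
$$
t=M\sum\|N_{J,j}\|\,\xi^Jt^j
$$
has an analytic solution $t=\sum_{|J|\ge1}t_J\xi^J$. In both equations, the coefficient of $\xi^J$ on the right involves only coefficients of the unknown of order less than $|J|$. Hence $\|V_J\|\le t_J$ by induction. The formal series therefore converges near $0$ to a small solution, which is $V(\xi)$ by uniqueness.
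\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Given $z\in\Gamma(\uu)\cap B_{1/2}$, we replace $\uu$ by $\uu_{z,1/2}$ and change orthonormal coordinates. By (T1) and (T2), we are then in the setting of Corollary~\ref{cor:w}, with $\e\to0$ as $\bar\e\to0$. We must show that $\Gamma(\uu)$ is analytic near $0$.

\medskip\noindent\emph{Step 1 (Hodograph transform).} Consider a vertical segment $\{x'\}\times[-\frac18,\frac18]$ with $|x'|<\frac18$. On it, $w$ is continuous, vanishes at the bottom, exceeds $\frac19$ at the top, and satisfies $\p_nw\ge\frac12$ wherever it is positive. So the identity
$$
w\big(y',y_n+\psi(y)\big)=y_n
$$
defines a smooth function $\psi$ for $|y'|<\frac18$ and $0<y_n<\frac19$. By \eqref{eq:small}, Corollary~\ref{cor:w} and the chain rule,
$$
|\psi|+|\D\psi|+y_n^{1-\beta}|D^2\psi|+y_n^{2-\beta}|D^3\psi|\le C\e .
$$
By \eqref{eq:whitney}, $\|\psi\|_{X^\beta_{1/50}}\le C\e$. Near the origin $\Omega(\uu)=\{x_n>\psi(x',0)\}$, so it remains to prove that $\psi(\cdot,0)$ is analytic near $0$.

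Let $\Phi$ be any diffeomorphism of a half-ball onto a subset of $\{w>0\}$ such that $w\circ\Phi=y_n$. Put $\Theta:=\theta\circ\Phi$, and let $\cD:=(D\Phi)^{-T}\D$ be the $x$-gradient written in the variables $y$. Then \eqref{eq:w-theta} reads
\begin{equation}\label{eq:hodo}
\begin{aligned}
y_n\,\cD\cdot\cD y_n+\frac s2\big(|\cD y_n|^2-G(\Theta)\big)&=0,\\
y_n\,\cD\cdot\cD\Theta+2\ka\,\cD y_n\cdot\cD\Theta&=0 .
\end{aligned}
\end{equation}
We first take $\Phi=\Phi_0:=y+\psi(y)e_n$, and from now on $\Theta:=\theta\circ\Phi_0$. The second equation has the form $P\Theta=0$, where the coefficients of $P$ are within $C\e$ of those of $L_{2\ka}$ in $C^\beta$. Also $|\Theta|\le C\e$. After a dilation, Lemma~\ref{lem:bdry}(b) and Proposition~\ref{prop:schauder} apply to each component of $\Theta$. Thus, for a universal $R\le1/50$,
$$
U:=(\psi,\Theta)\quad\text{satisfies}\quad\|U\|_{X_R^\beta}\le C\e .
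$$

\medskip\noindent\emph{Step 2 (An analytic equation).} Fix $\al:=\beta/2$ and $\eta\in C_c^\infty(B_{R/2})$ with $\eta(0)=1$. For small $\xi\in\R^{n-1}$ and small $\tilde U=(\tilde\psi,\tilde\Theta)\in(X_R^\al)^m$, let $\mathcal F(\xi,\tilde U)$ be the left-hand side of \eqref{eq:hodo}, computed with $\tilde\Theta$ and
$$
\Phi(y)=y+\big(\eta(y)\xi,\tilde\psi(y)\big).
$$
Second derivatives enter \eqref{eq:hodo} linearly and always with the factor $y_n$. So $\mathcal F$ is a polynomial in $G(\tilde\Theta)$ and the entries of $(D\Phi)^{-1}$, $y_nD^2\Phi$, $\D\tilde\Theta$ and $y_nD^2\tilde\Theta$. Since $C^\al$ is a Banach algebra, $\mathcal F$ is analytic in a universal neighborhood of the origin, with values in $\cY:=C^\al(\overline{B_R^+};\R^m)$. For $\xi=0$ we have $\cD y_n=e_n-\D\tilde\psi$ to first order, whence
$$
D_{\tilde U}\mathcal F(0,0)(\tilde\psi,\tilde\Theta)=\big(-L_s\tilde\psi,\ L_{2\ka}\tilde\Theta\big).
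$$
Let $\cX$ be the closed subspace of maps in $(X_R^\al)^m$ that vanish outside $B_{R/2}$. By \eqref{eq:apriori}, this derivative is bounded below on $\cX$. The same is then true of $D_{\tilde U}\mathcal F(0,U)$, provided $\e$ is below a universal constant.

\medskip\noindent\emph{Step 3 (Tangential translations).} For small $\xi$, the map $T_\xi(y):=y+\eta(y)(\xi,0)$ is a diffeomorphism of $\overline{B_R^+}$ that preserves $y_n$. The map $\Phi$ associated with $(\xi,U\circ T_\xi)$ is $\Phi_0\circ T_\xi$. It satisfies $w\circ\Phi=y_n$ and $\theta\circ\Phi=\Theta\circ T_\xi$. By \eqref{eq:hodo},
$$
\mathcal F\big(\xi,U+V(\xi)\big)=0,\qquad\text{where }V(\xi):=U\circ T_\xi-U\in\cX .
$$
As $\xi\to0$, the functions $V(\xi)$, $\D V(\xi)$ and $y_nD^2V(\xi)$ stay bounded in $C^\beta$ and tend to zero uniformly. By interpolation, $V(\xi)\to0$ in $\cX$. Lemma~\ref{lem:implicit} now shows that $\xi\mapsto V(\xi)$ is analytic near $0$. The first component of $V(\xi)$ at $y=0$ is $\psi(\xi,0)-\psi(0)$. Hence $\psi(\cdot,0)$ is analytic near $0$.
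\end{proof}

\begin{thebibliography}{99}

\bibitem{AltPhi} H. W. Alt and D. Phillips, \emph{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. \textbf{368} (1986), 63--107.

\bibitem{ASUW} J. Andersson, H. Shahgholian, N. Uraltseva and G. S. Weiss, \emph{Equilibrium points of a singular cooperative system with free boundary}, Adv. Math. \textbf{280} (2015), 743--771.

\bibitem{Ang} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BarPer} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987), 557--579.

\bibitem{Caf89} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem{Caf98} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

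\bibitem{CSY} L. A. Caffarelli, H. Shahgholian and K. Yeressian, \emph{A minimization problem with free boundary related to a cooperative system}, Duke Math. J. \textbf{167} (2018), 1825--1882.

\bibitem{CarTor} M. Carducci and G. Tortone, \emph{Smoothness and stability in the Alt--Phillips problem}, arXiv:2507.10336.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DeS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem{DJS} D. De Silva, S. Jeon and H. Shahgholian, \emph{The free boundary for a superlinear system}, arXiv:2506.01607.

\bibitem{DeSSav} D. De Silva and O. Savin, \emph{On certain degenerate one-phase free boundary problems}, SIAM J. Math. Anal. \textbf{53} (2021), 649--680.

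\bibitem{DeSTor} D. De Silva and G. Tortone, \emph{Improvement of flatness for vector valued free boundary problems}, Math. Eng. \textbf{2} (2020), 598--614.

\bibitem{FotKoc} M. Fotouhi and H. Koch, \emph{Higher regularity of the free boundary in a semilinear system}, Math. Ann. \textbf{388} (2024); arXiv:2212.13321.

\bibitem{FSW} M. Fotouhi, H. Shahgholian and G. S. Weiss, \emph{A free boundary problem for an elliptic system}, J. Differential Equations \textbf{284} (2021), 126--155.

\bibitem{GouShi} C. Goulaouic and N. Shimakura, \emph{R\'egularit\'e h\"old\'erienne de certains probl\`emes aux limites elliptiques d\'eg\'en\'er\'es}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1981), no. 14, 1--6.

\bibitem{HanLin} Q. Han and F. Lin, \emph{Elliptic partial differential equations}, Courant Lecture Notes in Mathematics, vol. 1, 1997.

\bibitem{KinNir} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

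\bibitem{KRS} H. Koch, A. R\"uland and W. Shi, \emph{The variable coefficient thin obstacle problem: higher regularity}, arXiv:1605.02002.

\bibitem{KriLin} D. Kriventsov and F. Lin, \emph{Regularity for shape optimizers: the nondegenerate case}, arXiv:1609.02624.

\bibitem{ResRos} D. Restrepo and X. Ros-Oton, \emph{$C^\infty$ regularity in semilinear free boundary problems}, Math. Ann. (2025).

\bibitem{WuYu} Y. Wu and H. Yu, \emph{On the fully nonlinear Alt--Phillips equation}, arXiv:2008.06567.

\bibitem{Zah} A. Zahl, \emph{Free boundary regularity for non-convex fully nonlinear Alt--Phillips problems}, arXiv:2608.01508.

\end{thebibliography}

\end{document}
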